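\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\eps}{\varepsilon}
\newcommand{\SDP}{\mathrm{SDP}}
\newcommand{\SDPtri}{\mathrm{SDP}_\triangle}
\newcommand{\EIG}{\mathrm{EIG}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bX}{\boldsymbol{X}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\E}{\mathbf{E}}
\DeclareMathOperator*{\avg}{avg}

\title{A short proof of the SDP-refutation threshold\\ for random regular NAE-3SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

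\begin{document}
\maketitle

\begin{abstract}
How many constraints per variable does semidefinite programming need in order to refute a random regular NAE-3SAT instance? Deshpande, Montanari, O'Donnell, Schramm, and Sen located the threshold at degree $13.5$. The hard part of their proof is a signed version of Bordenave's theorem on the eigenvalues of random lifts.

We give a short proof of their theorem that uses no outside results. Its main step counts closed walks by recording only a few equally spaced checkpoints and a tree that connects them. We also show that below the threshold the SDP with triangle inequalities has value exactly~$1$ with high probability, short cycles notwithstanding.
\end{abstract}

\section{Introduction}

A constraint of NAE-3SAT consists of three literals, and it asks that they not all take the same value. Suppose that there are $N$ variables, that each occurs in $d$ constraints, and that the literals are negated at random. The expected number of satisfying assignments is then $2^N(3/4)^{dN/3}$, so for $d\ge 8$ the instance is unsatisfiable with high probability (whp). Certifying this efficiently is another matter. Deshpande, Montanari, O'Donnell, Schramm, and Sen~\cite{DMOSS19} showed that the natural semidefinite program (SDP) provides a certificate when $d>13.5$ and fails to provide one when $d<13.5$.

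Because the threshold is sharp, its proof requires an eigenvalue bound with the optimal constant, of the kind first obtained by Friedman~\cite{Fri08} for random regular graphs. Such bounds usually come with long proofs. The purpose of this paper is to show that the one needed here follows from half a page of counting, and that the rest of the theorem is equally elementary.

\subsection{Our results}

We use the model of~\cite{DMOSS19}. Take a uniformly random $n$-lift of $K_{d,3}$, regard its $3n$ vertices of degree $d$ as variables and its $dn$ vertices of degree $3$ as constraints, and negate each occurrence of a variable independently with probability $1/2$. Section~\ref{sec:sdp} defines three upper bounds $\SDPtri\le\SDP\le\EIG$ on the fraction of constraints that can be satisfied: the SDP with triangle inequalities, the basic SDP, and the eigenvalue bound. A bound \emph{refutes} the instance if it is less than~$1$. Let
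\[
 f(d)=\frac98-\frac38\cdot\frac{(\sqrt{d-1}-\sqrt2)^2}{d}.
\]

\begin{theorem}\label{thm:main}
Fix a positive integer $d$ and $\eps>0$, and let $\bX$ be a random $d$-regular NAE-3SAT instance. With probability $1-o_{n\to\infty}(1)$:
\begin{itemize}
\item If $d<13.5$, then $\SDPtri(\bX)=1$. Thus the SDP does not refute $\bX$, even with triangle inequalities.
\item If $d>13.5$, then $\EIG(\bX)<1$. Thus the eigenvalue bound, and hence the SDP, refutes $\bX$.
\item If $d\ge3$, then $\SDP(\bX)$ and $\EIG(\bX)$ are within $\eps$ of $f(d)$, and $\SDPtri(\bX)$ is within $\eps$ of $\min\{1,f(d)\}$.
\end{itemize}
\end{theorem}

As in~\cite{DMOSS19}, we treat constraints of general arity $c$, and the SDP lower bounds hold for every instance of sufficiently large constant girth.

Two points about the triangle inequalities deserve comment. First, they force $\SDPtri\le1$, so the lower bound $f(d)-\eps$ stated for $\SDPtri$ in~\cite{DMOSS19} has to be capped at~$1$, as it is above. Second, the high-probability construction in that paper loses $O(1/n)$ near short cycles. This is harmless for the basic SDP, since $f(d)>1$ for $3\le d\le13$, but it matters once the value is capped. Theorem~\ref{thm:exact} removes the loss.

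\section{Methodology and related work}

\subsection{The semidefinite relaxations}\label{sec:sdp}

An \emph{instance} $X$ of arity $c$ is a simple bipartite graph $H$ on \emph{variables} and \emph{constraints}, together with a sign $\xi_{av}\in\{\pm1\}$ on each edge $av$. Every constraint $a$ has a set $\partial a$ of exactly $c$ neighbors. For $c=3$, an assignment $x_v\in\{\pm1\}$ satisfies $a$ if the numbers $\xi_{av}x_v$, $v\in\partial a$, are not all equal.

\begin{definition}
Given unit vectors $x=(x_v)$ indexed by the variables, the value of constraint $a$ is
\[
 \val_a(x)=\frac34\Bigl(1-\avg_{\{u,v\}\subseteq\partial a}\xi_{au}\xi_{av}\ip{x_u}{x_v}\Bigr)\ge0 .
\]
We write $\SDP(X)$ for the maximum of $\avg_a\val_a(x)$. We write $\SDPtri(X)$ for the maximum subject to the \emph{triangle inequalities}: $\|x_u\pm x_v\pm x_w\|\ge1$ for all distinct $u,v,w$ and all choices of signs.
\end{definition}

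This is $3/2$ times the Goemans--Williamson relaxation~\cite{GW95} of the 2XOR instance that has a clique in place of each constraint. We keep the factor $3/2$ for every $c$. For $c=3$ we have
\begin{equation}\label{eq:val}
 \val_a(x)=\frac98-\frac18\Bigl\|\sum_{v\in\partial a}\xi_{av}x_v\Bigr\|^2 .
\end{equation}
On $\pm1$ assignments this is the indicator that $a$ is satisfied, and under the triangle inequalities it is at most~$1$. The following is immediate.

\begin{fact}\label{fact:tri}
Three unit vectors satisfy the triangle inequalities if their pairwise inner products all lie in $[-\frac13,\frac13]$, or if two of them are equal or opposite.
\end{fact}

\begin{definition}
Suppose that $H$ is \emph{$(c,d)$-biregular}, meaning that every variable has degree $d$, and put $\kappa=(c-1)d$. Let $A$ be the symmetric matrix indexed by the $N$ variables with zero diagonal and $A[u,v]=\sum_{a:\,u,v\in\partial a}\xi_{au}\xi_{av}$ for $u\ne v$. The \emph{eigenvalue bound} is
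\[
 \EIG(X)=\tfrac34\bigl(1-\lambda_{\min}(A)/\kappa\bigr).
\]
Since $\avg_a\val_a(x)=\frac34\bigl(1-\frac1{\kappa N}\sum_{u,v}A[u,v]\ip{x_u}{x_v}\bigr)$, we have $\SDP(X)\le\EIG(X)$.
\end{definition}

\subsection{Techniques and earlier proofs}

The eigenvalue bound of~\cite{DMOSS19} is proved by adapting Bordenave's trace argument~\cite{Bor20} to signed lifts. It quotes his enumeration of tangle-free paths and then applies the Ihara--Bass formula. This approach was extended to other constraint types in~\cite{MOP20b}. Sharp bounds for related unsigned models appear in~\cite{BC19,BDH22} and, by the polynomial method, in~\cite{CGTH24}. The approach of~\cite{MR25} through Jensen's formula loses a constant factor, so it cannot locate the threshold.

The closest earlier argument is that of Mohanty, O'Donnell, and Paredes~\cite{MOP20a}, adapted to biregular graphs by Guruswami, Manohar, and Mosheiff~\cite{GMM22}. We take our overall plan from it: fix a graph in which no two short cycles are close, use only the randomness of the signs, and compute one second moment for non-backtracking walks of length much greater than $\log N$. Those papers then encode a walk by classifying its steps as fresh, stale, or boundary steps. Controlling this encoding requires a separate theorem bounding the number of excess edges in the subgraph that the walk visits.

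Our simplification is to drop that encoding. A walk is essentially determined by a sparse sequence of checkpoints. If the walk uses every edge at least twice, then its checkpoints lie on a tree whose size is at most half the length of the walk, and such trees are easy to count. No information about the shape of the visited subgraph is needed. We have not seen this count used before. It also asks less of the graph: for fixed degree and $\eps$, cycles need only be separated at scale $O(\log\log N)$, compared with $\gg(\log\log N)^2$ in~\cite{MOP20a}. In place of the non-backtracking matrix and the Ihara--Bass formula we use the classical three-term recurrence for walk matrices (cf.~\cite{LS96,BKM19}).

For the SDP solution, \cite{DMOSS19} uses Gaussian waves~\cite{CGHV15,HV15} and the intersection numbers of an infinite distance-regular graph. We use finitely supported vectors with equal mass on each sphere. These go back to Nilli~\cite{Nil91}, and were used for sparsification bounds by Srivastava and Trevisan~\cite{ST18} and for vector colorings by Banks and Trevisan~\cite{BT19}. We add a step that repairs the solution at short cycles at no cost.

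\section{Preliminaries on graphs, lifts, and walks}

Distances, cycles, and walks always refer to the bipartite graph. A walk is \emph{non-backtracking} if it never immediately reverses a step. Its \emph{sign} is the product of the signs of its steps.

\begin{notation}
Unless stated otherwise, $d\ge c\ge2$ and $d\ge3$ are fixed, and
\[
 \rho=\sqrt{(c-1)(d-1)},\qquad \kappa=(c-1)d=\rho^2+c-1,\qquad \theta^*=\frac{2\rho-c+2}{\kappa}.
\]
Note that $\rho\ge c-1$ and $\rho\ge\sqrt2$. When $c=3$, we have
\begin{equation}\label{eq:f}
 f(d)=\frac34(1+\theta^*)=1+\frac{(\rho-1)(5-\rho)}{8d},
\end{equation}
and $\rho=5$ corresponds to $d=13.5$.
\end{notation}

\subsection{Sparse graphs and lifts}

We need just one property of the random graph. It is a variant of being tangle-free~\cite{Bor20} or bicycle-free~\cite{MOP20a}, and the two lemmas in this subsection are standard in that literature.

\begin{definition}
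A graph is \emph{$r$-sparse} if each of its connected subgraphs with at most $r$ edges contains at most one cycle. In particular, a graph of girth greater than $r$ is $r$-sparse.
\end{definition}

A \emph{random $n$-lift} of a graph replaces each vertex by $n$ copies and each edge by an independent, uniformly random perfect matching between the corresponding sets of copies.

\begin{lemma}\label{lem:sparse}
For any fixed $c,d\ge1$, a random $n$-lift of $K_{d,c}$ is whp $r$-sparse with $r=\lfloor\sqrt{\ln n}\rfloor$.
\end{lemma}

\begin{proof}
A connected graph with two cycles has more edges than vertices. So if the lift is not $r$-sparse, then for some $k<r$ it has $k$ vertices spanning at least $k+1$ edges. There are at most $((c+d)n)^k\,k^{2(k+1)}$ ways to choose $k$ vertices and $k+1$ pairs of them. These pairs are all edges with probability at most $(n-r)^{-(k+1)}\le(2/n)^{k+1}$. Summing over $k$ gives at most $r\,(2(c+d)r^2)^r/n=o(1)$.
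\end{proof}

\begin{lemma}\label{lem:three}
In a $4k$-sparse graph, there are at most three non-backtracking walks of length $k$ from a given vertex $u$ to a given vertex $v$.
\end{lemma}

\begin{proof}
Four such walks would form a connected subgraph with at most $4k$ edges, hence with at most one cycle. Removing the edges of the cycle, if there is one, leaves a forest, and at most one of the walks lies in that forest. Each tree of the forest meets the cycle in a single vertex, so a non-backtracking walk that steps off the cycle never returns to it. Thus each remaining walk follows the forest path from $u$ to the cycle, runs around the cycle in one direction, and follows the forest path to $v$. Given $k$, the direction determines the walk. This allows only three walks in total.
\end{proof}

\subsection{Walk matrices}

Let $X$ be a $(c,d)$-biregular instance. For variables $u,v$, let $A_k[u,v]$ be the sum of the signs of all non-backtracking walks of length $2k$ from $u$ to $v$. Thus $A_0$ is the identity and $A_1=A$.

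\begin{lemma}\label{lem:poly}
There are real polynomials $p_k$, depending only on $c$ and $d$, such that $A_k=p_k(A)$. If $\eps>0$ and the real number $\lambda$ satisfies $|\lambda-c+2|\ge2\rho+\eps$, then $|p_k(\lambda)|\ge(\rho+\eps)^k$.
\end{lemma}

\begin{proof}
Put $q_1=\kappa$ and $q_k=\rho^2$ for $k\ge2$. We claim that for $k\ge1$,
\[
 A_kA=A_{k+1}+(c-2)A_k+q_kA_{k-1}.
\]
The left side counts, with signs, non-backtracking walks of length $2k$ ending in some $u,a,v$, followed by two steps $v,b,w$ with $w\ne v$. The terms with $b\ne a$ give $A_{k+1}$. If $b=a$ and $w\ne u$, erasing the detour to $v$ leaves a non-backtracking walk of length $2k$, and each of these arises from $c-2$ choices of $v$. If $b=a$ and $w=u$, erasing the last four steps leaves one of length $2k-2$, and each of these arises from $q_k$ choices of $(a,v)$. The erasures preserve signs, so the claim holds. We may therefore take
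\[
 p_0=1,\qquad p_1=\lambda,\qquad p_{k+1}=(\lambda-c+2)p_k-q_kp_{k-1}.
\]

Now let $|\lambda-c+2|\ge2\rho+\eps$. Since $\rho\ge c-1$, we have $|p_1|\ge\rho+1+\eps$ and $\kappa\le\rho(\rho+1)$. Hence the inequality $q_k|p_{k-1}|\le\rho|p_k|$ holds for $k=1$. Whenever it holds for $k$, the recurrence gives $|p_{k+1}|\ge(\rho+\eps)|p_k|$, and so it also holds for $k+1$. The bound follows by induction.
\end{proof}

\section{Eigenvalues of random signings}

In this section the graph $H$ is fixed and $(c,d)$-biregular, with $N$ variables. The signs are independent and uniform. The next proposition is the heart of the proof.

\begin{proposition}\label{prop:count}
Let $s,t$ be positive integers and $\ell=st$. If $H$ is $8t$-sparse, then
\[
 \E\tr(A_\ell^2)\le N\,\bigl(3d^2(2\ell+1)^2\bigr)^{2s}\,\rho^{2\ell}.
\]
\end{proposition}

\begin{proof}
The trace is the sum of the signs of all closed walks of length $4\ell$ that start at a variable and whose two halves are non-backtracking. Its expectation is the number of such walks $W$ that use every edge an even number of times. Each of these walks visits at most $2\ell$ distinct edges.

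Cut $W$ into $2s$ segments of length $2t$, and call their starting vertices $v_1,\dots,v_{2s}$ the \emph{checkpoints} of $W$. Each segment lies in one half of $W$, so it is non-backtracking. By Lemma~\ref{lem:three}, at most $3^{2s}$ walks have a given sequence of checkpoints.

To count the possible sequences, connect the checkpoints by a tree. Start with $T_1=\{v_1\}$. For $i=2,\dots,2s$, let $P_i$ be a shortest path from $T_{i-1}$ to $v_i$ among those using only edges of $W$, and put $T_i=T_{i-1}\cup P_i$. (The path may have length $0$.) Each $P_i$ meets $T_{i-1}$ only in its first vertex, so the paths are edge-disjoint. Their lengths $k_i$ therefore satisfy $\sum_ik_i\le2\ell$.

The checkpoints can be read off from $v_1,P_2,\dots,P_{2s}$. There are $N$ choices for $v_1$ and at most $(2\ell+1)^{2s}$ choices for the lengths $k_i$. Given $T_{i-1}$, there are at most $2\ell+1$ choices for the first vertex of $P_i$. There are then at most $d^2\rho^{k_i}$ choices for $P_i$ itself: at most $d$ for its first step, $\rho^2$ for each later pair of steps, and $d$ for a leftover step. Multiplying, there are at most $N\bigl(d^2(2\ell+1)^2\bigr)^{2s}\rho^{2\ell}$ sequences of checkpoints.
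\end{proof}

\begin{theorem}\label{thm:eig}
For every $\eps>0$ there is a $K=K(c,d,\eps)$ such that the following holds for large $N$. If $H$ is $(K\ln\ln N)$-sparse, then with probability at least $1-1/N$ every eigenvalue $\lambda$ of $A$ satisfies $|\lambda-c+2|<2\rho+\eps$. In that event $\EIG(X)\le\frac34(1+\theta^*)+\eps$.
\end{theorem}

\begin{proof}
Choose $K_0$ with $(1+\eps/\rho)^{K_0}=e^3$, and put
\[
 K=9K_0,\qquad s=\lceil\ln N\rceil,\qquad t=\lceil K_0\ln\ln N\rceil,\qquad \ell=st .
\]
For large $N$, the graph $H$ is $8t$-sparse. By Lemma~\ref{lem:poly}, one eigenvalue violating the stated bound forces $\tr(A_\ell^2)=\sum_\lambda p_\ell(\lambda)^2\ge(\rho+\eps)^{2\ell}$. By Proposition~\ref{prop:count} and Markov's inequality, this has probability at most
\[
 N\Bigl(3d^2(2\ell+1)^2(1+\eps/\rho)^{-t}\Bigr)^{2s}\le N\Bigl(\frac{3d^2(2\ell+1)^2}{(\ln N)^3}\Bigr)^{2s}.
\]
Since $\ell=O(\ln N\cdot\ln\ln N)$, the last fraction is eventually below $1/e$. The probability is then at most $Ne^{-2s}\le1/N$. The bound on $\EIG$ follows from $-\lambda_{\min}(A)<\kappa\theta^*+\eps$.
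\end{proof}

\section{SDP solutions for sparse instances}

This section is deterministic, and the signs are arbitrary.

\subsection{Instances of large girth}

We allow variables of degree less than $d$, so that we are free to delete constraints later.

\begin{proposition}\label{prop:vec}
Let $0\le\theta<\theta^*$, and let $g$ be a sufficiently large integer in terms of $c,d,\theta$. Every instance of arity $c$ with variable degrees at most $d$ and girth greater than $g$ has unit vectors $(x_v)$ such that:
\begin{enumerate}
\item[(a)] $\ip{x_u}{x_v}=-\theta\,\xi_{au}\xi_{av}$ for all constraints $a$ and distinct $u,v\in\partial a$;
\item[(b)] $|\ip{x_u}{x_v}|\le3/\kappa$ if $\dist(u,v)\ge4$;
\item[(c)] $\ip{x_u}{x_v}=0$ if $\dist(u,v)>g$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $L$ with $\theta_L:=\theta^*-2\rho/(\kappa L)>\theta$, and let $g\ge12L$. Attach infinite trees with arbitrary signs to the deficient variables, so that the graph becomes $(c,d)$-biregular. This changes neither the girth nor the distances between the original vertices. Every ball of radius $6L$ is a tree. For $u,w$ within distance $6L$, let $\xi(u,w)$ be the sign of the shortest path between them. Define vectors $y_u$, with one coordinate for each variable $w$, by
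\[
 y_u(w)=\begin{cases}(-\rho)^{-k}\,\xi(u,w)&\text{if $\dist(u,w)=2k$ with $1\le k\le L$,}\\0&\text{otherwise.}\end{cases}
\]
There are $\kappa\rho^{2k-2}$ variables at distance $2k$ from $u$, so $\|y_u\|^2=L\kappa/\rho^2$. If $\dist(u,v)>4L$, then $y_u$ and $y_v$ have disjoint supports.

Suppose now that $\dist(u,v)=2h$ with $1\le h\le2L$. Both supports lie in the tree of radius $6L$ around $u$. For $w$ in both supports, let $z$ be the vertex of the $u$--$v$ path nearest to $w$, and let $j=\dist(z,w)$. Then
\[
 y_u(w)\,y_v(w)=\xi(u,v)\,(-\rho)^{-h-j}.
\]
We have $0\le j\le2L-1$, with $j$ even if $z$ is a variable and odd if $z$ is a constraint. So there are at most $L$ values of $j$ for each $z$. Given $z$ and $j$, there are at most $\rho^j$ choices for $w$ if $z$ is a variable, and at most $(c-2)\rho^{j-1}\le\rho^j$ if $z$ is a constraint. Hence each $z$ contributes at most $L\rho^{-h}$ in absolute value. The $h+1$ variables and the $h$ constraints of the path contribute with opposite signs, so for $h\ge2$,
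\[
 |\ip{y_u}{y_v}|\le(h+1)L\rho^{-h}\le3L/\rho^2=(3/\kappa)\,\|y_u\|^2 .
\]
For $h=1$ the path is $u,a,v$, and we can count exactly. Each of $z=u$ and $z=v$ has $\rho^j$ choices of $w$ for $j=2,4,\dots,2L-2$. The vertex $z=a$ has $(c-2)\rho^{j-1}$ choices for $j=1,3,\dots,2L-1$. Therefore
\[
 \ip{y_u}{y_v}=\xi_{au}\xi_{av}\Bigl(-\frac{2(L-1)}{\rho}+\frac{(c-2)L}{\rho^2}\Bigr)=-\theta_L\,\xi_{au}\xi_{av}\,\|y_u\|^2 .
\]
Finally, take orthonormal vectors $e_u$ that are orthogonal to all the $y_v$, and put
\[
 x_u=\sqrt{\theta/\theta_L}\;y_u/\|y_u\|+\sqrt{1-\theta/\theta_L}\;e_u. \qedhere
\]
\end{proof}

\subsection{Instances with short cycles}

Call a cycle \emph{short} if its length is at most $g$. To get within $\eps$ of the optimum, it is enough to ignore one constraint on each short cycle.

\begin{theorem}\label{thm:value}
For every $\eps>0$ there is an $r=r(c,d,\eps)$ such that every $r$-sparse $(c,d)$-biregular instance $X$ has $\SDP(X)\ge\frac34(1+\theta^*)-\eps$. If $\theta^*\le\frac13$ and $\kappa\ge9$, the same bound holds for $\SDPtri(X)$.
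\end{theorem}

\begin{proof}
Fix $0\le\theta<\theta^*$, take $g>c$ as in Proposition~\ref{prop:vec}, and put $r=2g$. Since $1/c+1/d<1$, each component of $H$ has more edges than vertices. It therefore has at least two cycles, and so more than $r$ edges. Thus we can extend each short cycle to a connected subgraph with exactly $g$ edges. By sparsity, these subgraphs are pairwise disjoint. If there are $M$ constraints, and hence $cM$ edges, there are consequently at most $cM/g$ short cycles.

Delete one constraint from each short cycle, and apply Proposition~\ref{prop:vec} to what remains. Surviving constraints have value $\frac34(1+\theta)$ and deleted ones have nonnegative value, so $\SDP(X)\ge(1-c/g)\cdot\frac34(1+\theta)$. This suffices when $\theta$ is close to $\theta^*$ and $g$ is large. Inner products between different variables are at most $\max\{\theta,3/\kappa\}$ in absolute value, so the last claim follows from Fact~\ref{fact:tri}.
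\end{proof}

Below the threshold we can also satisfy the deleted constraints. The idea is that an NAE constraint holds automatically once two of its literals are opposite.

\begin{theorem}\label{thm:exact}
There is an absolute constant $r$ such that every $r$-sparse NAE-3SAT instance $X$ with variable degrees at most $13$ has $\SDPtri(X)=1$.
\end{theorem}

\begin{proof}
For $c=3$ and $d=13$ we have $\theta^*=(2\sqrt{24}-1)/26>\frac13$ and $3/\kappa<\frac13$. Take $g\ge2$ as in Proposition~\ref{prop:vec} with $\theta=\frac13$, and put $r=5g+2$. On each short cycle $C_i$ choose a constraint $a_i$. Let $u_i$ be one of its two neighbors along $C_i$, and let $w_i$ be its third neighbor, so that the edge $a_iw_i$ is not on $C_i$. Call $u_1,w_1,u_2,w_2,\dots$ the \emph{terminals}. Deleting all the $a_i$ leaves a graph $H'$ of girth greater than $g$. From now on, distances are measured in $H'$.

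We claim that any two terminals in the list are at distance greater than $3g$. Otherwise let $P$ be a path in $H'$ of length at most $3g$, possibly $0$, between two of them, with indices $i$ and $j$. The union of $C_i$, $C_j$, $P$, and the edges $a_iw_i$, $a_jw_j$ is connected and has at most $r$ edges. It contains two cycles: this is clear if $i\ne j$, and if $i=j$ then $P$ and $a_i$ form a cycle through the edge $a_iw_i$. This contradicts sparsity.

Let $(x_v)$ be the vectors that Proposition~\ref{prop:vec} provides for $H'$. By the claim and~(c), the vectors of the terminals are orthonormal, and each $x_v$ is orthogonal to all but at most one of them. Put $\sigma_i=-\xi_{a_iu_i}\xi_{a_iw_i}$ and
\[
 x'_v=x_v+\sum_i\ip{x_v}{x_{w_i}}\,(\sigma_ix_{u_i}-x_{w_i}).
\]
Then $x'_{w_i}=\sigma_ix'_{u_i}$, and for all variables $v,z$,
\[
 \ip{x'_v}{x'_z}=\ip{x_v}{x_z}+\sum_i\sigma_i\bigl(\ip{x_v}{x_{u_i}}\ip{x_z}{x_{w_i}}+\ip{x_v}{x_{w_i}}\ip{x_z}{x_{u_i}}\bigr).
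\]
At most one product in this sum is nonzero. Suppose one is; by symmetry, say it is $\ip{x_v}{x_{u_i}}\ip{x_z}{x_{w_i}}$. By~(c), $v$ is within distance $g$ of $u_i$ and $z$ is within distance $g$ of $w_i$. Hence $\dist(v,z)>g$ and $\ip{x_v}{x_z}=0$. The new inner product is then at most $\frac13$ in absolute value, unless $v=u_i$ and $z=w_i$.

In particular, inner products at distance at most $2$ are unchanged. So the $x'_v$ are unit vectors, and each constraint of $H'$ has value $\frac34(1+\frac13)=1$. In a deleted constraint $a_i$, the signed vectors of $u_i$ and $w_i$ cancel, so its value is also $1$ by~\eqref{eq:val}. Finally, the vectors of any two different variables are equal, are opposite, or have inner product in $[-\frac13,\frac13]$. The triangle inequalities hold by Fact~\ref{fact:tri}.
\end{proof}

\subsection{Putting the bounds together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
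Here $c=3$ and $N=3n$. By Lemma~\ref{lem:sparse}, whp the lift is $\lfloor\sqrt{\ln n}\rfloor$-sparse, and for large $n$ this is enough for Theorems~\ref{thm:eig}, \ref{thm:value}, and~\ref{thm:exact}. For $d\ge3$, the first two of these and~\eqref{eq:f} show that whp
\[
 f(d)-\eps\le\SDP(\bX)\le\EIG(\bX)\le f(d)+\eps .
\]
If $d\le13$, then Theorem~\ref{thm:exact} gives $\SDPtri(\bX)=1$. This equals $\min\{1,f(d)\}$ for $3\le d\le13$, since then $1<\rho<5$. If $d\ge14$, then $\rho>5$, so $f(d)<1$ and $\theta^*<\frac13$ by~\eqref{eq:f}. Theorem~\ref{thm:value} now gives $\SDPtri(\bX)\ge f(d)-\eps$. Taking $\eps<1-f(d)$ in the display gives $\EIG(\bX)<1$.
\end{proof}

\section{Conclusions}

The lift model entered the proof only through Lemma~\ref{lem:sparse}. The same threshold therefore holds for random negations on any sequence of $(3,d)$-biregular graphs that are $\omega(\log\log N)$-sparse. We end with three questions about the method.
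\begin{itemize}
\item Can checkpoints also shorten the proofs of the unsigned eigenvalue bounds~\cite{Fri08,Bor20,BDH22}? Without random signs, walks that use some edge only once no longer cancel exactly.
\item How much of the argument survives in the Erd\H{o}s--R\'enyi model, where the walk matrices are not polynomials in $A$?
\item Does the solution of Theorem~\ref{thm:exact} extend to the degree-$4$ Sum of Squares relaxation?
\end{itemize}

\end{document}
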